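\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}

\begin{document}
\title{Kottman's constant, reflexivity, and Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact values of Kottman's constant $K(X)$ below which a Banach space has to be reflexive, or Asplund. Every non-reflexive space satisfies $K(X)\geq\sqrt[3]{3}$, with equality for a renorming of James' space; this is the optimal form of a theorem of A.~Kryczka and S.~Prus. Every non-Asplund space satisfies $K(X)\geq(1+\sqrt5)/2$, and this constant is optimal too. We also compare $K(X)$ with the symmetric Kottman's constant, answering questions of T.~Russo.
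\end{abstract}
\maketitle

\section{Introduction}
A sequence in a Banach space $X$ is \emph{$\sigma$-separated} if its terms have mutual distances at least $\sigma$. The separation that can be achieved in the unit ball is measured by \emph{Kottman's constant} \cite{Kottman}
$$K(X):=\sup\{\sigma\geq0\colon B_X\text{ contains a $\sigma$-separated sequence}\}.$$
The Elton--Odell theorem \cite{E-O} states that $K(X)>1$ in infinite dimensions. Nothing better holds for all spaces, since $K(\ell_p)=2^{1/p}$. At the other extreme, $K(X)=2$ whenever $X$ contains $c_0$ or $\ell_1$. Estimates for many classes of spaces can be found in \cite{CGKP, CGP, CaPa, HKR, MaPa, prus}.\smallskip

Every space has an equivalent norm with Kottman's constant $2$, so a large value says nothing about the isomorphic structure. A small value does. The main result of this kind is due to Kryczka and Prus \cite{KrP}, who proved that $K(X)\geq\sqrt[5]{4}\approx1.32$ for every non-reflexive space $X$. They also showed that the best possible constant is at most about $1.71$. To our knowledge, neither bound has been improved. Our first result gives the exact value, which is $\sqrt[3]{3}\approx1.44$.

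\begin{theoremA}
Every non-reflexive Banach space $X$ satisfies $K(X)\geq\sqrt[3]{3}$, and equality holds for an equivalent norm on James' space. More generally, for every non-zero separable Banach space $Y$ there is a Banach space $X$ such that $K(X)=\sqrt[3]{3}$ and $X^{**}/X$ is isomorphic to $Y$.
\end{theoremA}

Thus $X^{**}/X$ vanishes below the threshold, while at the threshold it can be any separable space. Since $\sqrt[5]{4}<\sqrt2<\sqrt[3]{3}$, we also obtain a conclusion that does not follow from \cite{KrP}: a space whose Kottman's constant does not exceed that of Hilbert space is reflexive. The lower bound is proved in \S\ref{Sec: lower} and the examples are constructed in \S\ref{Sec: James}.\smallskip

Recall that $X$ is an \emph{Asplund space} if all its separable subspaces have separable dual. Our second result, proved in \S\ref{Sec: Asplund}, shows that Kottman's constant detects this property at a second threshold, the golden ratio. We know of no earlier estimate for non-Asplund spaces beyond the one that comes from non-reflexivity.

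\begin{theoremB}
If a Banach space $X$ is not Asplund, then $K(X)\geq\frac{1+\sqrt5}{2}$. For every $\e>0$ there is a separable Banach space $X$ with non-separable dual such that $K(X)\leq\frac{1+\sqrt5}{2}+\e$.
\end{theoremB}

The last part of the paper, \S\ref{Sec: symmetric}, concerns the \emph{symmetric Kottman's constant} $K^s(X)$ of Castillo and Papini \cite{CaPa}. It is defined like $K(X)$, with the requirement $\|x_n\pm x_m\|\geq\sigma$ for $n\neq m$. Following the work in \cite{HKR}, Russo \cite{Russo} proved that $K^s(X)>1$ for every infinite-dimensional $X$. He also proved that $K^s(X)\geq\sqrt{K(X)}$ for reflexive spaces with the non-strict Opial property, a class that includes reflexive spaces with a suppression $1$-unconditional basis. He asked whether this estimate is sharp, and how small $K^s(X)$ can be when $K(X)=2$.

For $k\in(1,2]$, let $s_*(k)$ be the positive solution of
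$$\frac1s-\frac{s-1}{2}=\frac1k.$$
The left-hand side decreases in $s$. One checks that $s_*(2)=\sqrt2$ and that $\sqrt k<s_*(k)<\sqrt2$ for $1<k<2$.

\begin{theoremC}
\begin{enumerate}
\item[(i)] $K^s(X)\geq\sqrt{K(X)}$ for every infinite-dimensional Banach space $X$.
\item[(ii)] If $X$ is also reflexive, then $K^s(X)\geq s_*(K(X))$.
\item[(iii)] For every $k\in(1,2]$ and every $s>s_*(k)$ sufficiently close to $s_*(k)$, there is a reflexive space $X$ with a suppression $1$-unconditional basis such that $K(X)=k$ and $K^s(X)=s$.
\end{enumerate}
In particular, $\inf\{K^s(X)\colon K(X)=2\}=\sqrt2$.
\end{theoremC}

All spaces are real and our notation follows \cite{ak}. Throughout the paper,
$$\rho:=\sqrt[3]{3},\qquad \p:=\frac{1+\sqrt5}{2}.$$
We shall use that $k\leq\rho^k$ for every $k\in\N$, and that $1+1/\p=\p$.

\section{Separated sequences in non-reflexive spaces}\label{Sec: lower}
As in \cite{KrP}, we start from James' characterisation of reflexivity \cite{james-weak}. If $X$ is not reflexive, there are $\theta>0$ and sequences $(x_n)\subseteq B_X$, $(f_j)\subseteq B_{X^*}$ such that $f_j(x_n)=\theta$ for $j\leq n$ and $f_j(x_n)=0$ for $j>n$.

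The next lemma records what we need about such a sequence. Its proof is in the spirit of the equal-signs-additive norms of Brunel and Sucheston \cite{BS}. A \emph{string} is a finite, possibly empty, sequence of reals, and commas denote concatenation.

\begin{lemma}\label{Lem: strings}
Let $X$ be non-reflexive. There are $\theta>0$ and a function $\langle\cdot\rangle$ on strings with the following properties.
\begin{enumerate}
\item[(a)] It is a seminorm on each $\R^l$, it is unaffected by the insertion of zeros, and $\langle c_1,\dots,c_l\rangle\geq\theta|c_l|$.
\item[(b)] It does not increase when adjacent entries are \emph{merged}, that is, replaced by their sum.
\item[(c)] For all strings $u$ and $w$,
$$\langle -w,w\rangle\leq K(X)\langle u,w\rangle,\qquad \min\{\langle -w,w\rangle,\langle 2u,w,w\rangle\}\leq K^s(X)\langle u,w\rangle.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(x_n)$ and $(f_j)$ as above. Passing to a subsequence that generates a spreading model \cite{BeaLa}, we may assume that the limit
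$$|v|:=\lim_{\substack{n_1\to\infty\\ n_1<\dots<n_l}}\Big\|\sum_{i=1}^l v_ix_{n_i}\Big\|$$
exists for every string $v=(v_1,\dots,v_l)$. It defines a seminorm on each $\R^l$ that is unaffected by the insertion of zeros. The functionals $f_j$ give $|v|\geq\theta|v_j+\dots+v_l|$ for every $j$.

We first check (c) for $|\cdot|$. Fix $\e>0$. Far enough along the sequence $(x_n)$, choose successive blocks $z,z_1,z_2,\dots$ such that $z$ has coefficients $u$ and each $z_n$ has coefficients $w$. For $n<m$, the vectors $y_n:=z+z_n$ satisfy
$$\|y_n\|\leq|u,w|+\e,\qquad\|y_m-y_n\|\geq|-w,w|-\e,\qquad\|y_m+y_n\|\geq|2u,w,w|-\e.$$
Both inequalities follow on letting $\e\to0$.

Now define
$$\langle c_1,\dots,c_l\rangle:=\inf\{|v^1,\dots,v^l|\colon v^i\text{ is a string with sum }c_i\}.$$
Homogeneity, the lower bound and invariance under insertion of zeros in (a) are clear, and so is (b). Subadditivity holds because $(v^1,\tilde v^1,\dots,v^l,\tilde v^l)$ is the sum of two strings obtained from $(v^1,\dots,v^l)$ and $(\tilde v^1,\dots,\tilde v^l)$ by inserting zeros. Finally, suppose that the strings $u',w'$ merge to $u,w$. Then $(-w',w')$ merges to $(-w,w)$ and $(2u',w',w')$ merges to $(2u,w,w)$. Hence (c) passes to the infimum.
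\end{proof}

\begin{proof}[Proof of the lower bound in Theorem A]
Write $K:=K(X)$ and set
$$F(a,b):=\langle -b,a+b,-a\rangle.$$
Apply (c) with $u=(-b)$ and $w=(a+b,-a)$. The string $(-w,w)=(-a-b,a,a+b,-a)$ merges to $(-a-b,2a+b,-a)$, whence
\begin{equation}\label{eq: add}
F(a,a+b)\leq KF(a,b).
\end{equation}
Next apply (c) with $u$ empty and $w=(-b,a+b,-a)$. This time the string $(-w,w)=(b,-a-b,a,-b,a+b,-a)$ merges to $(b,-2b,b)$, whence
\begin{equation}\label{eq: reflect}
F(b,b)\leq KF(a,b).
\end{equation}
Using \eqref{eq: reflect} once and \eqref{eq: add} twice, we obtain
$$3F(1,1)=F(3,3)\leq KF(1,3)\leq K^2F(1,2)\leq K^3F(1,1).$$
Since $F(1,1)\geq\theta>0$, it follows that $K^3\geq3$.
\end{proof}

The same function yields a symmetric version of the Kryczka--Prus theorem, with a constant that still exceeds $\sqrt[5]{4}$. We do not know whether this constant is optimal.

\begin{proposition}\label{Prop: symm}
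Every non-reflexive Banach space satisfies $K^s(X)\geq\frac{\sqrt{33}-3}{2}\approx1.37$.
\end{proposition}

\begin{proof}
Write $s:=K^s(X)$ and $g(b):=F(1,b)=\langle-b,1+b,-1\rangle$. The function $g$ is convex. Merging the first two entries gives $g(b)\geq\langle1,-1\rangle=g(0)$, so $g$ is non-decreasing on $[0,\infty)$. Merging the last two entries gives $g(3)\geq3g(0)$.

For $u=(-b)$ and $w=(1+b,-1)$, the string $(2u,w,w)$ merges to $(-2b,1+2b,-1)$. Thus (c) gives $\min\{g(b+1),g(2b)\}\leq sg(b)$, and so $g(2)\leq sg(1)$ and $g(3)\leq sg(2)$. By convexity,
$$2g(1)\leq g(0)+g(2)\leq\Big(\frac{s^2}{3}+s\Big)g(1).$$
As $g(1)>0$, we conclude that $s^2+3s\geq6$.
\end{proof}

\section{A renorming of James' space}\label{Sec: James}
Let $Y\neq\{0\}$ be a separable Banach space and let $E_1\subseteq E_2\subseteq\dots$ be finite-dimensional subspaces whose union is dense in $Y$. Fix $p\in(1,\infty)$. For $f\colon\N\to Y$ and an interval $I\subseteq\N$, put
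$$V_I(f):=\sup\Big\{\Big(\sum_{h=1}^{l-1}\|f(i_{h+1})-f(i_h)\|^p\Big)^{1/p}\colon i_1<\dots<i_l\text{ in }I\Big\},$$
and write $V:=V_\N$. Let $J_p(E_i)$ be the Banach space, normed by $V$, of all $f$ such that $f(i)\in E_i$ for every $i$, $f(i)\to0$, and $V(f)<\infty$.

If $E_i=Y=\R$, this is James' non-reflexive space $J_p$, and $J_2$ is the original space of \cite{james-J}. If $p=2$, the space $X=J_2(E_i)$ is, up to an equivalent norm, Bellenot's $J$-sum. He proved that $X^{**}/X$ is isomorphic to $Y$ \cite{Bellenot}. James' spaces and $J$-sums were used in connection with Kottman's constant in \cite{KrP, CGP}. The new ingredient here is the quantity
$$L(f):=\sup\big\{\rho^{-k}\|f(i)-kf(j)\|\colon k\in\N,\ i\leq j\big\}.$$
Since $k+1\leq\rho^{k+1}$, we have $L(f)\leq\rho\sup_i\|f(i)\|$, which is at most $\rho V(f)$ on $J_p(E_i)$. Hence $\max\{L,\delta V\}$ is an equivalent norm for every $\delta>0$.

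\begin{theorem}\label{Th: James}
Let $X$ be $J_p(E_i)$ with the norm $\max\{L,\delta V\}$. Then
$$K(X)\leq\max\Big\{\rho,\ \big(2+2(2\rho\delta)^p\big)^{1/p}\Big\}.$$
\end{theorem}

\begin{proof}
Let $(f_n)$ be a sequence in $B_X$. As the $E_i$ are finite-dimensional, we may assume that it converges pointwise to a function $f$, and then $V(f)\leq1/\delta$. Because $V_I^p$ is superadditive in $I$, we have $V_{[a,\infty)}(f)\to0$ as $a\to\infty$, and the same holds for each $f_n$. In particular, $e:=\lim_if(i)$ exists in $Y$.

Given $\eta>0$, choose successively $a$, $n$, $b>a$ and $m>n$ so that each of
$$V_{[a,\infty)}(f),\qquad\sum_{i\leq a}\|f_n(i)-f(i)\|,\qquad V_{[b,\infty)}(f_n),\qquad\sum_{i\leq b}\|f_m(i)-f(i)\|$$
is less than $\eta$. Then $\|f_n(a)-e\|\leq2\eta$ and $\|f_m(b)-e\|\leq2\eta$. Moreover, $g:=f_m-f_n$ is uniformly within $4\eta$ of the function
$$h(i):=\begin{cases}e-f_n(\max\{i,a\})&\text{if }i<b,\\ f_m(i)&\text{if }i\geq b.\end{cases}$$

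We claim that $L(h)\leq\rho+2\eta$. It is enough to estimate $h(i)-kh(j)$ for $a\leq i\leq j$. If $b\leq i$, its norm is at most $\rho^k$. If $i<b\leq j$, then
$$h(i)-kh(j)=\frac1{k+1}\big(e-(k+1)f_n(i)\big)+\frac k{k+1}\big(e-(k+1)f_m(j)\big).$$
Replacing $e$ by $f_n(a)$ in the first bracket and by $f_m(b)$ in the second, we see that the norm is at most $\rho^{k+1}+2\eta$. Finally, if $j<b$, then
$$h(i)-kh(j)=\big(f_n(j)-f_n(i)\big)+(k-1)\big(f_n(j)-e\big).$$
The increments of $f_n$ have norm at most $\rho$, so this vector has norm at most $k(\rho+2\eta)\leq\rho^k(\rho+2\eta)$. The claim follows, and it gives $L(g)\leq\rho+2\eta+4\rho\eta$.\smallskip

It remains to estimate $V(g)$. Our choices give
$$V_{[1,a]}(g)\leq4\eta,\qquad V_{[a,b]}(g)\leq1/\delta+3\eta,\qquad V_{[b,\infty)}(g)\leq1/\delta+\eta.$$
In a sum defining $V(g)$, at most two increments fail to lie within one of these three intervals, and every increment of $g$ has norm at most $2\rho$. Therefore
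$$V(g)^p\leq(4\eta)^p+2(1/\delta+3\eta)^p+2(2\rho)^p.$$
Since $\eta$ was arbitrary, the conclusion follows.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Take $p=2$. Since $2<\rho^2$, Theorem \ref{Th: James} gives $K(X)\leq\rho$ for small $\delta$. The space $X$ is not reflexive, so equality holds by \S\ref{Sec: lower}.
\end{proof}

The \emph{isomorphic Kottman constant} $\tilde K(X)$ is the infimum of Kottman's constant over all equivalent norms \cite{CGP, CGKP}. The space $J_p$ contains a copy of $\ell_p$, so $\tilde K(J_p)\geq2^{1/p}$ by \cite[Theorem 3]{Kottman}. Combining this with Theorem A and letting $\delta\to0$ in Theorem \ref{Th: James}, we obtain the following formula.

\begin{corollary}
For $1<p<\infty$, we have $\tilde K(J_p)=\max\{2^{1/p},\sqrt[3]{3}\}$.
\end{corollary}

\section{Spaces with non-separable dual}\label{Sec: Asplund}
For the lower bound we use a set of functionals of the kind found in Stegall's work \cite{Stegall}. On such a set, passing to differences generates the Fibonacci recursion.

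\begin{proof}[Proof of the lower bound in Theorem B]
Passing to a subspace, we may assume that $X$ is separable and $X^*$ is not. Then $B_{X^*}$ contains an uncountable $\delta$-separated set $\Delta$, for some $\delta>0$. We give $\Delta$ the weak$^*$ topology, which is second countable. After removing countably many points, every non-empty open subset of $\Delta$ is uncountable.

Call a triple $(a,b,M)$ of positive numbers \emph{admissible} if the following holds. For every non-empty open $U\subseteq\Delta$ and every finite $F\subseteq X^*$, there are $x\in MB_X$, annihilated by $F$, and $f,g\in U$ such that
$$f(x)>a,\qquad g(x)<-b.$$
Clearly, this forces $a<M$.

We first show that $(1,1,M_0)$ is admissible for some $M_0$. An infinite bounded $\delta$-separated set cannot lie within $\delta/3$ of a finite-dimensional subspace. So, given $U$ and $F$, we can pick $g\in U$ at distance greater than $\delta/3$ from $\operatorname{span}F$. We then pick $f\in U$ at distance greater than $\delta/3$ from $\operatorname{span}(F\cup\{g\})$. Put $C:=3/\delta$. By duality, there are $y,z\in CB_X$, both annihilated by $F$, with $g(y)<-1$, $g(z)=0$ and $f(z)>1$. The vector $x:=y+(1+C)z$ shows that $M_0:=C(2+C)$ works.\smallskip

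Now let $r>K(X)$ and let $(a,b,M)$ be admissible. We claim that $(a+b,a,rM)$ is admissible. Given $U$ and $F$, put $U_1:=U$. Inductively, apply the definition to $U_n$ and $F\cup\{f_1,\dots,f_{n-1}\}$ to obtain $x_n,f_n,g_n$, and set
$$U_{n+1}:=\{h\in U_n\colon h(x_n)<-b\}.$$
This is an open set containing $g_n$. There are $n<m$ with $\|x_m-x_n\|<rM$. The vector $x_m-x_n$ is annihilated by $F$. Since $f_m\in U_{n+1}$ and $f_n(x_m)=0$, we also have
$$f_m(x_m-x_n)>a+b,\qquad f_n(x_m-x_n)<-a.$$
This proves the claim.

Consequently $(\phi_{n+2},\phi_{n+1},r^nM_0)$ is admissible for every $n$, where $\phi_1=\phi_2=1,\phi_3=2,\dots$ are the Fibonacci numbers. Thus $\phi_{n+2}<r^nM_0$ for every $n$, and $r\geq\p$.
\end{proof}

The examples are relatives of the James tree space \cite{james-tree}. We first define a norm that has the desired behaviour on $\ell_1$-bounded sequences, and then we interpolate it with the $\ell_1$-norm.

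Let $T$ be the tree of finite $0$--$1$ sequences, ordered by extension $\preceq$. The length $|t|$ of $t$ is its \emph{level}, and $T_t:=\{u\colon u\succeq t\}$. We write $[t]$ for the set of $\gamma\in\{0,1\}^\N$ that extend $t$, and $\gamma|b$ for the initial part of $\gamma$ of length $b$. A \emph{segment} is a possibly empty set of the form $\{u\colon t\preceq u\preceq t'\}$. For $x\in c_{00}(T)$, put $x(S):=\sum_{u\in S}x(u)$ and
$$\omega_t^\pm(x):=\max\{\pm x(S)\colon S\subseteq T_t\text{ is a segment}\}.$$
Set $N_t(x):=0$ if $x$ vanishes on $T_t$. Otherwise define, by downward induction on $|t|$,
\begin{equation}\label{eq: N}
N_t:=\max\Big\{\p\,\omega_t^+,\ \p\,\omega_t^-,\ \omega_t^++\omega_t^-,\ N_{t0},\ N_{t1},\ \frac{N_{t0}+N_{t1}}{\p}\Big\},
\end{equation}
all terms being evaluated at $x$. The same induction shows that $N_t$ is a seminorm with $N_t(x)\leq2\|x\chi_{T_t}\|_1$. Thus $N:=N_\emptyset$ extends by continuity to a norm on $\ell_1(T)$. We need three properties.
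\begin{enumerate}
\item[(N1)] If $u,v\succeq t$, then $N_u\leq N_t$. If moreover $u$ and $v$ are incomparable, then $N_u+N_v\leq\p N_t$.
\item[(N2)] If $A\subseteq T$ meets every segment in a segment, then $N(x\chi_A)\leq N(x)$.
\item[(N3)] If $x$ vanishes on the levels less than $a$, then $N(x)\leq2\big(\sum_{|u|=a}\|x\chi_{T_u}\|_1^2\big)^{1/2}$.
\end{enumerate}
The first is read off from \eqref{eq: N} at the last common predecessor of $u$ and $v$. The other two follow by downward induction. For (N3), use that $\sqrt2<\p$ and that a segment meets at most one of the sets $T_u$ with $|u|=a$.

\begin{proposition}\label{Prop: tree}
Let $(x_n)$ be a bounded sequence in $\ell_1(T)$ with $N(x_n)\leq1$. For every $\e>0$, it has a subsequence along which $N(x_m-x_n)\leq\p+\e$.
\end{proposition}

\begin{proof}
We pass to subsequences without changing the notation. Let $\|x_n\|_1\leq M$.\smallskip

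\emph{Step 1: reduction to finitely many branches.} We may assume that $(x_n)$ converges coordinatewise to some $x\in\ell_1(T)$. By a sliding hump argument, we may also assume that $\|x_n-x-z_n\|_1\to0$, where the $z_n$ are the restrictions of the $x_n$ to successive finite intervals of levels. By (N2), $N(z_n)\leq1$. Further, we may assume that $\lim_n\|z_n\chi_{T_u}\|_1$ exists for every $u\in T$. These limits are the values $\mu([u])$ of a Borel measure $\mu$ on $\{0,1\}^\N$ of mass at most $M$.

Fix $\eta>0$ and let $\Gamma$ be the finite set of points of $\mu$-measure at least $\eta$. By compactness, there is a level $a$ such that, whenever $|u|=a$, the set $[u]$ contains at most one point of $\Gamma$ and $\mu([u]\setminus\Gamma)<\eta$. For $b\geq a$, let $A_b:=\bigcup_{\gamma\in\Gamma}T_{\gamma|b}$. If $b$ is fixed and $n$ is large, then $\|z_n\chi_{T_u\setminus A_b}\|_1<\eta$ for all $u$ of level $a$. Hence (N3) gives
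$$N(z_n-z_n\chi_{A_b})\leq2\sqrt{\eta M}.$$
We can therefore choose a subsequence and levels $a\leq b_1<b_2<\dots$ so that the vectors $w_n:=z_n\chi_{A_{b_n}}$ satisfy $N(z_n-w_n)\leq2\sqrt{\eta M}$ and $w_n$ is supported on levels less than $b_{n+1}$. By (N2), $N(w_n)\leq1$. As $\eta$ is arbitrary, it suffices to prove the assertion for $(w_n)$.

We may assume that the limits $\nu(t):=\lim_nN_t(w_n)$ and $\lim_n\omega^\pm_t(w_n)$ exist for $|t|\leq a$. Fix $\delta>0$ and put $g:=w_m-w_n$, where $n<m$.\smallskip

\emph{Step 2: if $n$ is large and $|u|=a$, then}
\begin{equation}\label{eq: cone}
\omega_u^\pm(g)\leq\nu(u)+\delta,\qquad N_u(g)\leq\p\,(\nu(u)+\delta).
\end{equation}
Write $\alpha:=\nu(u)+\delta$ and $o^\pm:=\max\{\omega_u^\pm(w_n),\omega_u^\pm(w_m)\}$. For large $n$, each of
$$N_u(w_n),\qquad N_u(w_m),\qquad\p\,o^+,\qquad\p\,o^-,\qquad o^++o^-$$
is at most $\alpha$. If $[u]\cap\Gamma=\emptyset$, then $g$ vanishes on $T_u$. Otherwise let $[u]\cap\Gamma=\{\gamma\}$ and $c:=\gamma|b_m$. Within $T_u$, the vector $w_m$ is supported in $T_c$, while $w_n$ is supported on levels less than $|c|$.

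Every segment $S\subseteq T_u$ satisfies $|g(S)|\leq o^++o^-\leq\alpha$, which is the first inequality in \eqref{eq: cone}. If $c\notin S$, then $S$ misses one of the two supports, and so $|g(S)|\leq\alpha/\p$. We claim that any two segments $S_1,S_2\subseteq T_u$ satisfy
$$g(S_1)-g(S_2)\leq\alpha+\alpha/\p=\p\alpha.$$
This is now clear if one of them omits $c$. If both contain $c$, then their parts preceding $c$ differ by a segment, so $|w_n(S_1)-w_n(S_2)|\leq\alpha/\p$. Together with $w_m(S_1)-w_m(S_2)\leq\alpha$, this proves the claim. Consequently, for every $t\succeq u$, the first three terms of \eqref{eq: N} at $g$ are at most $\p\alpha$.

If $t\succeq u$ is not a strict predecessor of $c$, then $g$ agrees on $T_t$ with $w_m$ or with $-w_n$, and so $N_t(g)\leq\alpha$. Now move from $c$ down to $u$. At each node $t$ on the way, one immediate successor contributes at most $\p\alpha$ by induction, and the other at most $\alpha$. Since $(\p\alpha+\alpha)/\p=\p\alpha$, we get $N_t(g)\leq\p\alpha$. This proves \eqref{eq: cone}.\smallskip

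\emph{Step 3: if $n$ is large and $|t|\leq a$, then $N_t(g)\leq\p\,\nu(t)+2^{a-|t|+1}\delta$.} We use downward induction, the case $|t|=a$ being Step 2. Let $|t|<a$. The last three terms of \eqref{eq: N} obey the bound by the inductive hypothesis, because the numbers $\nu(\cdot)$ inherit (N1).

Since $g$ vanishes on the levels less than $a$, there are $u,v\succeq t$ of level $a$ with $\omega_t^+(g)=\omega_u^+(g)$ and $\omega_t^-(g)=\omega_v^-(g)$. By \eqref{eq: cone}, the first two terms of \eqref{eq: N} are at most $\p(\nu(t)+\delta)$. If $u=v$, the third term is at most $N_u(g)\leq\p(\nu(t)+\delta)$. If $u\neq v$, it is at most $\nu(u)+\nu(v)+2\delta\leq\p\,\nu(t)+2\delta$. This completes the induction.

Taking $t=\emptyset$ gives $N(g)\leq\p+2^{a+1}\delta$, and $\delta$ was arbitrary.
\end{proof}

The construction below is an instance of the Lions--Peetre real interpolation method (see \cite{BL}).

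\begin{proof}[End of the proof of Theorem B]
Fix $\lambda>1$. For $j\geq0$, consider the equivalent norm
$$\|x\|_{(j)}:=\max\{N(x),2^{-j}\|x\|_1\}$$
on $\ell_1(T)$. Let $Y$ be the $\ell_2$-sum of the spaces $(\ell_1(T),\|\cdot\|_{(j)})$, and let $Z$ be the completion of $(\ell_1(T),N)$. The formula $Qy:=\sum_j\lambda^{-j}y_j$ defines a bounded operator $Q\colon Y\to Z$. Let $X:=Q(Y)$ with the quotient norm. It is a separable Banach space.

For each $\gamma\in\{0,1\}^\N$, the functional $x\mapsto\sum_{b\geq0}x(\gamma|b)$ is $N$-bounded, so it defines an element of $X^*$. The unit vectors satisfy $\|e_t\|_X\leq2$, so these functionals are at mutual distance at least $1/2$. Hence $X^*$ is not separable.\smallskip

We show that $K(X)\leq\lambda\p$. Since $Qy=Q(0,\lambda y_0,\lambda y_1,\dots)$, we have
\begin{equation}\label{eq: shift}
\|Qy\|_X^2\leq\lambda^2\sum_{j\geq0}\|y_j\|_{(j+1)}^2.
\end{equation}
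Let $(y^n)$ be a sequence in $B_Y$. We may assume that $\alpha_j:=\lim_n\|y^n_j\|_{(j)}$ exists for each $j$, and then $A:=\sum_j\alpha_j^2\leq1$. Given $\e\in(0,1)$, choose $J$ with $\sum_{j>J}\alpha_j^2<\e^2$.

For each $j\leq J$, apply Proposition \ref{Prop: tree}, suitably rescaled, to $(y^n_j)_n$. The $\ell_1$-part of $\|y^n_j-y^m_j\|_{(j+1)}$ is handled by the triangle inequality, since the weight $2^{-j}$ has been halved. Along a subsequence we thus have
$$\sum_{j\leq J}\|y_j^n-y_j^m\|_{(j+1)}^2\leq\p^2A+\e.$$
For all large $n$, we have $\sum_{j>J}\|y^n_j\|_{(j)}^2\leq1-A+\e$. Fix such an $n$. By weak convergence in $\ell_2$,
$$\lim_m\sum_{j>J}\|y^n_j\|_{(j)}\|y^m_j\|_{(j)}=\sum_{j>J}\|y^n_j\|_{(j)}\,\alpha_j<\e.$$
As $\|\cdot\|_{(j+1)}\leq\|\cdot\|_{(j)}$, for large $m$ we obtain
$$\sum_{j>J}\|y_j^n-y_j^m\|_{(j+1)}^2\leq2(1-A)+4\e.$$
Since $2<\p^2$, \eqref{eq: shift} yields $\|Qy^n-Qy^m\|_X^2\leq\lambda^2(\p^2+5\e)$. The set $Q(B_Y)$ contains the open unit ball of $X$, so $K(X)\leq\lambda\p$. Finally, $\lambda>1$ was arbitrary.
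\end{proof}

We do not know whether the threshold in Theorem B is attained, that is, whether some non-Asplund space has Kottman's constant exactly $\p$.

\section{The symmetric Kottman's constant}\label{Sec: symmetric}
The lower bounds in Theorem C come from iterating the translation argument of \cite{Russo}. Note that $K^s(X)\geq1$ by Riesz' lemma. Ramsey's theorem gives the following fact.
\begin{enumerate}
\item[(R)] If $s>K^s(X)$ and $(y_n)\subseteq RB_X$ is $sR$-separated, then some subsequence satisfies $\|y_n+y_m\|<sR$ for all $n\neq m$.
\end{enumerate}

\begin{proof}[Proof of Theorem C (i) and (ii)]
(i) Let $s>K^s(X)$ and suppose that $(x_n)\subseteq B_X$ is $s^2$-separated. By (R), we may assume that $\|x_n+x_m\|<s$ for $n\neq m$. Apply (R) with $R=s$ to $(x_1+x_n)_{n>2}$, and then to $(x_2+x_n)$ along the resulting subsequence. We obtain $n\neq m$ such that
$$\|2x_i+x_n+x_m\|<s^2\qquad(i=1,2).$$
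Subtracting gives $\|x_1-x_2\|<s^2$, a contradiction. Hence $K(X)\leq s^2$.\smallskip

(ii) Write $K:=K(X)$ and suppose that $K^s(X)<s<s_*(K)$. Put $t:=K/2\leq1$ and $R:=1+t(s-1)$. The inequality $s<s_*(K)$ says exactly that $sR<K$. Choose $k\in(sR,K)$ and a $k$-separated sequence $(x_n)\subseteq B_X$ that converges weakly, say to $x$. By (R), we may assume that $\|x_n+x_m\|<s$ for $n\neq m$.

Fix $i$. For $n>i$,
$$\|tx_i+x_n\|\leq t\|x_i+x_n\|+(1-t)\|x_n\|\leq R.$$
So (R) gives $\|Kx_i+x_n+x_m\|<sR$ along a subsequence. By weak lower semicontinuity, $\|Kx_i+2x\|\leq sR$. Thus $(Kx_i+2x)_i$ is a $Kk$-separated sequence in $sRB_X$. This forces $k\leq sR$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C (iii)]
Write $\sigma:=s-1$, $\kappa:=k-1$ and $\tau:=(1-s/k)/\sigma$. If $s>s_*(k)$ is close enough to $s_*(k)$, then
\begin{equation}\label{eq: parameters}
\tau<\frac s2,\qquad\sigma+\frac1k\leq1.
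\end{equation}
Indeed, the first inequality is equivalent to $s>s_*(k)$. The second holds strictly at $s=s_*(k)$, where $1-1/k=\sigma(1/s+1/2)$. It follows that $s<k$ and $0<\tau<1$. Choose $r\in(1,\infty)$ so large that
$$(2\tau)^r+2\leq s^r.$$

Let $x^+$ and $x^-$ denote the positive and negative parts of $x\in\ell_r$. By induction on $j\in\N$, let $\mathcal F_j$ consist of the following sublinear functionals:
\begin{enumerate}
\item[(a)] $x\mapsto\|x\chi_{[1,j]}\|_r$;
\item[(b)] $x\mapsto x^+(j)+\kappa x^-(l)$, where $l\in\N$;
\item[(c)] $x\mapsto x^+(j)+\sigma\psi'(x)$, where $\psi'\in\mathcal F_i$ for some $i<j$.
\end{enumerate}
Let $X$ be $\ell_r$ with the norm
$$\|x\|:=\sup\{\psi(\pm x)\colon\psi\in\mathcal F_j,\ j\in\N\}.$$
Since $1+\sigma k\leq k$, induction gives $\|x\|_r\leq\|x\|\leq k\|x\|_r$, so $X$ is reflexive. None of the functionals increases when coordinates are replaced by zero, so the unit vector basis is suppression $1$-unconditional.

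The members of $\mathcal F_i$ vanish at $e_j$ when $i<j$, from which $\|e_j\|=1$ follows by induction. For $i<j$, functionals of types (b) and (c) give $\|e_i-e_j\|\geq k$ and $\|e_i+e_j\|\geq s$. Hence $K(X)\geq k$ and $K^s(X)\geq s$.\smallskip

By a sliding hump argument, it suffices to prove the reverse inequalities for sequences in $B_X$ of the form $x_n=z+w_n$. Here $z$ is supported in some $[1,a]$, and the $w_n$ are successive blocks supported beyond $a$. For $n\neq m$, put $\beta:=\|w_n-w_m\|_\infty\leq1$. We claim that
\begin{equation}\label{eq: difference}
\|x_n-x_m\|\leq\max\{s,k\beta\}.
\end{equation}
Functionals of type (a) contribute at most $2^{1/r}\leq s$, and those of type (b) at most $k\beta$. Type (c) follows by induction from the second inequality in \eqref{eq: parameters}. In particular, $K(X)\leq k$.

If infinitely many $n$ satisfy $\|w_n\|_\infty\leq s/k$, then \eqref{eq: difference} gives two terms at distance at most $s$. Otherwise, after changing all signs if necessary, there are $n\neq m$ such that both $w_n$ and $w_m$ have a coordinate greater than $s/k=1-\sigma\tau$. We complete the proof by showing that $y:=x_n+x_m$ then satisfies $\|y\|\leq s$.

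Let $x\in\{x_n,x_m\}$. Applying functionals of types (b) and (c) at its large coordinate, we get
\begin{equation}\label{eq: small}
\kappa x^-(l)\leq\sigma\tau\quad(l\in\N),\qquad\psi(x)\leq\tau\quad(\psi\in\mathcal F_j,\ j\leq a).
\end{equation}
In particular, $\|z\|_r\leq\tau$. Thus $\|y\|_r^r\leq(2\tau)^r+2\leq s^r$, which takes care of type (a).

Now let $\psi\in\mathcal F_j$ be of type (b) or (c). If $j\leq a$, then $\psi(y)\leq2\tau<s$. If $j>a$, then one of $x_n,x_m$ vanishes at $j$. On that vector $\psi$ is at most $\sigma$, by \eqref{eq: small} for type (b) and by definition for type (c). So $\psi(y)\leq1+\sigma=s$.

It remains to bound $\psi(-y)$. By \eqref{eq: small} and \eqref{eq: parameters}, $y^-(j)\leq2\sigma\tau/\kappa\leq s/k$ for every $j$. For type (b), the previous paragraph gives
$$\psi(-y)=y^-(j)+\kappa y^+(l)=\kappa\big(y^+(l)+\kappa y^-(j)\big)+(1-\kappa)ky^-(j)\leq s.$$
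For type (c), induction gives $\psi(-y)\leq s/k+\sigma s\leq s$. Hence $K^s(X)\leq s$.
\end{proof}

Thus the square root estimate of \cite{Russo} holds in every infinite-dimensional Banach space, while in the class considered there it is sharp only at $K(X)=2$. Reflexivity can be dropped from Theorem C (ii) when $K(X)=2$, by (i), and when $K(X)\leq1.84$, by Proposition \ref{Prop: symm}. We do not know whether it can always be dropped, nor whether the infimum $\sqrt2$ in Theorem C is attained.

\begin{thebibliography}{99}
\bibitem{ak} F.~Albiac and N.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics \textbf{233}, Springer, New York, 2006.
\bibitem{BeaLa} B.~Beauzamy and J.T.~Laprest\'e, \emph{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, Paris, 1984.
\bibitem{Bellenot} S.F.~Bellenot, The $J$-sum of Banach spaces, \emph{J. Funct. Anal.} \textbf{48} (1982), 95--106.
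\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.
\bibitem{BS} A.~Brunel and L.~Sucheston, On $J$-convexity and some ergodic super-properties of Banach spaces, \emph{Trans. Amer. Math. Soc.} \textbf{204} (1975), 79--90.
\bibitem{CGKP} J.M.F.~Castillo, M.~Gonz\'alez, T.~Kania, and P.L.~Papini, The isomorphic Kottman constant of a Banach space, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), \texttt{arXiv:1910.01626}.
\bibitem{CGP} J.M.F.~Castillo, M.~Gonz\'alez, and P.L.~Papini, New results on Kottman's constant, \emph{Banach J. Math. Anal.} \textbf{11} (2017), 348--362.
\bibitem{CaPa} J.M.F.~Castillo and P.L.~Papini, On Kottman's constant in Banach spaces, \emph{Banach Center Publ.} \textbf{92} (2011), 75--84.
\bibitem{E-O} J.~Elton and E.~Odell, The unit ball of every infinite-dimensional normed linear space contains a $(1+\e)$-separated sequence, \emph{Colloq. Math.} \textbf{44} (1981), 105--109.
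\bibitem{HKR} P.~H\'ajek, T.~Kania, and T.~Russo, Symmetrically separated sequences in the unit sphere of a Banach space, \emph{J. Funct. Anal.} \textbf{275} (2018), 3148--3168.
\bibitem{james-J} R.C.~James, Bases and reflexivity of Banach spaces, \emph{Ann. of Math.} \textbf{52} (1950), 518--527.
\bibitem{james-weak} R.C.~James, Weak compactness and reflexivity, \emph{Israel J. Math.} \textbf{2} (1964), 101--119.
\bibitem{james-tree} R.C.~James, A separable somewhat reflexive Banach space with nonseparable dual, \emph{Bull. Amer. Math. Soc.} \textbf{80} (1974), 738--743.
\bibitem{Kottman} C.A.~Kottman, Subsets of the unit ball that are separated by more than one, \emph{Studia Math.} \textbf{53} (1975), 15--27.
\bibitem{KrP} A.~Kryczka and S.~Prus, Separated sequences in nonreflexive Banach spaces, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2000), 155--163.
\bibitem{MaPa} E.~Maluta and P.L.~Papini, Estimates for Kottman's separation constant in reflexive Banach spaces, \emph{Colloq. Math.} \textbf{117} (2009), 105--119.
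\bibitem{prus} S.~Prus, Constructing separated sequences in Banach spaces, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 225--234.
\bibitem{Russo} T.~Russo, A note on symmetric separation in Banach spaces, \texttt{arXiv:1904.12598}.
\bibitem{Stegall} C.~Stegall, The Radon--Nikodym property in conjugate Banach spaces, \emph{Trans. Amer. Math. Soc.} \textbf{206} (1975), 213--223.
\end{thebibliography}
\end{document}
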